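\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.35in]{geometry}

\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\R{{\mathbb R}}
\newcommand\bu{{\mathbf u}}
\newcommand\bv{{\mathbf v}}
\newcommand\be{{\mathbf e}}
\newcommand\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A simple analysis of the SVD algorithm for hidden partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the hidden partition problem one has to recover the clusters of a random graph from a single sample. Vu proposed to solve it by one singular value decomposition, and stated two sufficient conditions for success.

We give a short proof of his theorem under both conditions. It uses no perturbation theorem for singular subspaces, and it does without a lower bound on the singular values that the original argument assumes. Apart from textbook facts, the only result we quote is Talagrand's inequality.
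\end{abstract}

\maketitle

\section{The problem and a new proof}\label{section:introduction}

A set $X$ of $n$ vertices is divided into unknown clusters $X_1,\dots,X_k$, where $k\ge2$. Vertices $x\in X_a$ and $y\in X_b$ are joined with probability $p_{xy}=\Gamma_{ab}$, independently of all other pairs, where $\Gamma$ is a symmetric $k\times k$ matrix. We see the graph and want the clusters. Hidden cliques, colorings and bisections all fit this model.

McSherry \cite{MS} solved the problem for a wide range of parameters by projecting the columns of the adjacency matrix onto a subspace of low dimension. The aim is a \emph{perfect representation}: for some $r>0$, two projected points are within distance $r$ if they come from the same cluster, and at least $4r$ apart otherwise. The clusters can then be read from the distances, for instance by deleting the $k-1$ longest edges of a minimal spanning tree. McSherry built his subspace combinatorially and asked for a more natural choice. Vu \cite{Vu} answered with the following algorithm.

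\medskip
\noindent\textbf{Algorithm SVD II.}
\begin{enumerate}
\item[(0)] Put each vertex, independently, in $Z$, $Y_1$ or $Y_2$ with probabilities $\frac12,\frac14,\frac14$. Let $B$ be the part of the adjacency matrix with rows in $Z$ and columns in $Y_1\cup Y_2$. Let $\hat A$ consist of the columns of $B$ in $Y_1$.
\item[(1)] Let $\Pi$ be the orthogonal projection onto the first $k$ left singular vectors of $\hat A$. Apply $\Pi$ to the columns of $B$ in $Y_2$.
\item[(2)] Cluster the resulting points by their distances.
\end{enumerate}
\medskip

Ties between singular values may be broken by any rule that depends only on $\hat A$. We write $\lambda_l(M)$ for the $l$-th largest singular value of a matrix $M$. Let $P=(p_{xy})$ be the $n\times n$ matrix of probabilities, and let $\bu$ be its column at the vertex $u$. The parameters are
\[
s:=\min_a|X_a|,\qquad \Delta:=\min\|\bu-\bv\|,\qquad \lambda:=\lambda_k(P),
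\]
where $u$ and $v$ range over vertices in different clusters, and an upper bound $\sigma^2$ on the variances $p_{xy}(1-p_{xy})$. As in \cite{Vu}, $P$ has rank $k$ and $n$ is large. We prove the main theorem of that paper, which is Theorem 2 in its arXiv version.

\begin{theorem}\label{theorem:main}
There are constants $C,c>0$ with the following property. Let $\sigma^2\ge C\frac{\log n}{n}$ and $k=o((n/\log n)^{1/2})$, and suppose that at least one of these conditions holds.
\begin{itemize}
\item Condition 1. $\Delta\ge C\big(\sigma\sqrt{n/s}+\sqrt{\log n}\big)$.
\item Condition 2. $\Delta\ge C\big(\sigma\sqrt{n/s}+\sigma\sqrt{k\log n}+\sigma\sqrt{nk}/\lambda\big)$.
\end{itemize}
Then SVD II partitions $Y_2$ correctly with probability at least
\[
1-o(n^{-1})-c\sum_{a=1}^k e^{-|X_a|/c}.
\]
In particular, the probability is $1-o(n^{-1})$ if $s\ge C\log n$.
\end{theorem}

Let us compare our proof with the earlier one; all comments on \cite{Vu} refer to the arXiv version. One has to show that $\Pi$ keeps the signal and removes the noise. The bound on the signal, which goes back to McSherry, takes a few lines. So does Vu's bound on the noise under Condition 1. We keep both.

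The work lies in Condition 2. There Vu uses the Davis--Kahan--Wedin theorem, a comparison of singular values through best low-rank approximations, and a Bernstein bound for each singular vector. We use one exponential moment of the whole projected noise vector, together with two short observations from linear algebra.

The argument in \cite{Vu} is also carried out under an extra assumption, its display (2), which amounts to
\begin{equation}\label{eqn:extra}
\lambda\ge c_0\,\sigma\sqrt{ns}
\end{equation}
for a constant $c_0>0$. Under \eqref{eqn:extra} the ingredients just listed suffice. But Condition 2 does not imply \eqref{eqn:extra}. It even allows $\lambda$ to lie below the noise level $\sigma\sqrt n$ (Section \ref{section:variants}). To cover the theorem as stated we add one lemma, a weak delocalization bound that needs no spectral gap (Lemma \ref{lemma:deloc}).

Later work of Mukherjee and Zhang \cite{MuZ} and of Mao and Zhang \cite{MaZ} removes the splitting step (0) in the symmetric model, at the cost of logarithmic factors. It does not give Theorem \ref{theorem:main}, and we know of no other proof of that theorem.

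Section \ref{section:lemmas} collects the lemmas, and Section \ref{section:proof} proves the theorem. Section \ref{section:variants} discusses the role of $\lambda$. Two of the lemmas are proved in the appendices.

\section{Technical lemmas}\label{section:lemmas}

The first lemma is Talagrand's inequality \cite{Tal}; see \cite[Theorem 2.1.13]{Tao}.

\begin{lemma}[Concentration]\label{lemma:talagrand}
There is a constant $C_1$ such that, if $f:\R^N\to\R$ is convex and $K$-Lipschitz and $\zeta$ has independent coordinates in $\{0,1\}$, then for every $n\ge2$
\[
\P\big(|f(\zeta)-\E f(\zeta)|>C_1K\sqrt{\log n}\big)\le n^{-4}.
\]
\end{lemma}

The next lemma and its proof are a special case of the method of Pinelis \cite{Pin}.

\begin{lemma}[Sums of random vectors]\label{lemma:cosh}
Let $\xi_i\in[-1,1]$ be independent, with mean $0$ and variances $\sigma_i^2$. For any fixed vectors $a_i$,
\[
\E\cosh\Big\|\sum_i\xi_ia_i\Big\|\le\exp\Big(\frac12\sum_i\sigma_i^2\|a_i\|^2e^{\|a_i\|}\Big).
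\]
\end{lemma}

\begin{proof}
The Hessian of $f(x):=\cosh\|x\|$ has eigenvalues $\cosh\|x\|$ and $\sinh\|x\|/\|x\|$, both at most $f(x)$. Also $f\le e^{\|a_i\|}f(x)$ on the ball of radius $\|a_i\|$ around $x$. By Taylor's formula,
\[
\E f(x+\xi_ia_i)\le f(x)\big(1+\tfrac12\sigma_i^2\|a_i\|^2e^{\|a_i\|}\big).
\]
Apply this to one summand at a time.
\end{proof}

\begin{lemma}[Norm of the noise]\label{lemma:norm}
There is a constant $C_0$ with the following property. Let $E$ have at most $n$ rows and columns in total, and independent entries in $[-1,1]$ with mean $0$ and variance at most $\sigma^2$. If $\sigma^2n\ge\log n\ge1$, then $\P(\|E\|>C_0\sigma\sqrt n)\le n^{-3}$.
\end{lemma}

For sparse graphs, \cite{Vu} refers this bound to the method of Kahn and Szemer\'edi and omits the details. Appendix \ref{appendix:norm} gives a full proof, by the comparison argument of Bandeira and van Handel \cite{BvH}.

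Call the split $(Z,Y_1,Y_2)$ \emph{balanced} if each of its three parts contains at least an eighth of every cluster. With $\be_i$ the coordinate vectors, put
\[
\rho_i:=\|\Pi\be_i\|,\qquad \sigma_{iu}^2:=p_{iu}(1-p_{iu})\qquad(i\in Z,\ u\in Y_2).
\]
Note that $\sum_i\rho_i^2=k$.

\begin{lemma}[Delocalization]\label{lemma:deloc}
Fix a balanced split. With probability at least $1-2n^{-3}$,
\[
\sigma_{iu}^2\,\rho_i^2\le(n/s)^3\,n^{-1/6}\qquad\text{for all }i\in Z,\ u\in Y_2.
\]
\end{lemma}

The proof is in Appendix \ref{appendix:deloc}. Much stronger delocalization is known under further assumptions on the entries, by longer arguments; see \cite{ESY,RV}, and \cite{TL} for low-rank network models. We have not found Lemma \ref{lemma:deloc} in the literature, but it borrows two known ideas. One, standard in statistical mechanics, is to control the derivative of a concentrated convex function by a finite difference. The other, used by Erd\H os, Schlein and Yau \cite{ESY}, is that an independent column has a long projection onto any large group of eigenvectors.

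\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

By Chernoff's bound, the split is balanced except with probability $3\sum_ae^{-|X_a|/32}$. This is $o(n^{-1})$ when $s\ge C\log n$. Fix a balanced split and write $\hat A=A+E$, where $A:=\E\hat A$. Excluding probability $3n^{-3}$, fix also an outcome of $\hat A$ for which $\|E\|\le C_0\sigma\sqrt n$ and the conclusion of Lemma \ref{lemma:deloc} holds. We take $C$ large in terms of $C_0$ and $C_1$.

The column of $B$ at $u\in Y_2$ is $\bu_Z+\xi$, where $\bu_Z$ is the restriction of $\bu$ to $Z$. The noise $\xi$ is independent of $\hat A$. Its coordinates are independent, with mean $0$ and variances $\sigma_i^2:=\sigma_{iu}^2$. The vectors $\bu_Z$ agree within a cluster, and by balance they are at least $\Delta/3$ apart for different clusters. Since
\[
\Pi(\bu_Z+\xi)-\bu_Z=\Pi\xi-(I-\Pi)\bu_Z,
\]
the representation is perfect, with $r=\Delta/15$, if both terms on the right have length at most $\Delta/60$ for every $u\in Y_2$.

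\medskip
\noindent\emph{The signal.} As $A$ has rank at most $k$, we have $\|(I-\Pi)\hat A\|=\lambda_{k+1}(\hat A)\le\|E\|$, and so $\|(I-\Pi)A\|\le2\|E\|$. At least $s/8$ columns of $A$ are equal to $\bu_Z$. Hence, under either condition,
\[
\|(I-\Pi)\bu_Z\|\le2\|E\|\sqrt{8/s}\le\Delta/60.
\]
By a union bound over $u$, it remains to prove
\begin{equation}\label{eqn:goal}
\P(\|\Pi\xi\|>\Delta/60)\le n^{-3}.
\end{equation}

\medskip
\noindent\emph{The noise when $\Delta\ge C\sqrt{\log n}$.} The function $\|\Pi\xi\|$ is convex and $1$-Lipschitz. Its mean is at most $\sigma\sqrt k\le\sigma\sqrt{n/s}\le\Delta/C$. Thus \eqref{eqn:goal} follows from Lemma \ref{lemma:talagrand}. This covers Condition 1.

From now on $\Delta<C\sqrt{\log n}$, and Condition 2 holds.

\medskip
\noindent\emph{Two observations on $\lambda$.} We claim that
\begin{equation}\label{eqn:two}
\lambda\le\Delta\sqrt n\qquad\text{and}\qquad\rho_i\le\sqrt{8/s}+16\|E\|/\lambda.
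\end{equation}

For the first, let $u\in X_a$ and $v\in X_b$ attain $\Delta$, and put $x:=\mathbf 1_{X_a}/|X_a|-\mathbf 1_{X_b}/|X_b|$. The row space of $P$ is the span of the cluster indicators, so $\Delta=\|Px\|\ge\lambda\|x\|\ge\lambda/\sqrt n$.

For the second, let $D_S$ be the diagonal matrix with entries $|X_a\cap S|^{1/2}$. In the bases of normalized cluster indicators, $P$ is $D_X\Gamma D_X$ and $A$ is $D_Z\Gamma D_{Y_1}$. Balance therefore gives $\lambda_k(A)\ge\lambda/8$. Write $\be_i=g+f$, where $g$ is the average of $\be_j$ over the vertices $j\in Z$ in the cluster of $i$. Then $\|g\|\le\sqrt{8/s}$, $\|f\|\le1$ and $A^Tf=0$. By Weyl's inequality,
\[
\lambda_k(A)\|\Pi f\|\le\lambda_k(\hat A)\|\Pi f\|+\|E\|\le\|\hat A^Tf\|+\|E\|=\|E^Tf\|+\|E\|\le2\|E\|.
\]
This proves \eqref{eqn:two}.

\medskip
\noindent\emph{The noise under Condition 2.} Put $\beta:=240\log n/\Delta$. It is enough to show that
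\begin{equation}\label{eqn:row}
k\beta^2\sigma_i^2e^{\beta\rho_i}\le\log n\qquad\text{for every }i\in Z.
\end{equation}
Indeed, since $\sum_i\rho_i^2=k$, Lemma \ref{lemma:cosh} with $a_i=\beta\Pi\be_i$ then gives $\E\cosh(\beta\|\Pi\xi\|)\le\sqrt n$. Markov's inequality bounds the probability in \eqref{eqn:goal} by $\sqrt n/\cosh(4\log n)\le n^{-3}$.

Condition 2 and \eqref{eqn:two} give
\begin{equation}\label{eqn:facts}
k\beta^2\sigma^2\le\frac{\log n}{3},\qquad
\Delta^2\ge C\sigma\sqrt k,\qquad
\beta\rho_i\le\frac{\log n}{1000}\Big(\frac1{\sigma\sqrt n}+\frac1{\sqrt k}\Big).
\end{equation}
The first of these proves \eqref{eqn:row} when $\beta\rho_i\le1$. Call $i$ \emph{heavy} if $\beta\rho_i>1$. We claim that a heavy coordinate has small variance:
\begin{equation}\label{eqn:heavy}
\sigma_i\sqrt k\le n^{-1/100}.
\end{equation}
Given this, the last two inequalities in \eqref{eqn:facts} yield
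\[
k\beta^2\sigma_i^2\cdot e^{\beta\rho_i}\le\sigma_i\sqrt k\,\log^2n\cdot n^{1/500}\le1,
\]
which is \eqref{eqn:row}.

To prove \eqref{eqn:heavy}, note that by \eqref{eqn:facts} a heavy coordinate can exist only if $\sigma\sqrt n<\log n$ or $k<\log^2n$. In the first case $\sigma_i\sqrt k\le n^{-1/4}\log n$, because $k\le\sqrt n$.

In the second case we use Lemma \ref{lemma:deloc}. We have $\beta^2\le\sigma^{-2}\log n$ by \eqref{eqn:facts}, and $n/s\le\sigma^{-2}\log n$ because $C\sigma\sqrt{n/s}\le\Delta<C\sqrt{\log n}$. So for heavy $i$,
\begin{equation}\label{eqn:ten}
\sigma_i^{10}\le\sigma^8\beta^2\,\sigma_i^2\rho_i^2\le\sigma^8\beta^2(n/s)^3n^{-1/6}\le n^{-1/6}\log^4n.
\end{equation}
Thus $\sigma_i\sqrt k\le n^{-1/60}\log^2n$. In both cases \eqref{eqn:heavy} holds, and the theorem is proved. \qed

\section{Variants}\label{section:variants}

\subsection{With and without a gap}
Suppose that \eqref{eqn:extra} holds, and let $C$ be large in terms of $c_0$. Then \eqref{eqn:two} gives $\rho_i=O(s^{-1/2})$, so the term $1/\sqrt k$ disappears from \eqref{eqn:facts}. Only the first case of \eqref{eqn:heavy} can occur, and Lemma \ref{lemma:deloc} is not needed.

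Here is an example where \eqref{eqn:extra} fails. Take three equal clusters. Let $J$ be the all-ones matrix, $y=(1,0,-1)^T$, $z=(1,-2,1)^T$, and
\[
\Gamma=\frac{J}{\log n}+\frac{\log^{1/4}n}{\sqrt n}\,yy^T+\frac{\log^{-2/3}n}{\sqrt n}\,zz^T.
\]
Then $\sigma^2\sim1/\log n$, $\Delta=\Theta(\log^{1/4}n)$ and $\sigma\sqrt n/\lambda=\Theta(\log^{1/6}n)$. Condition 2 holds and Condition 1 does not. Since $\sigma\sqrt n/\lambda\to\infty$, the Davis--Kahan--Wedin bound says nothing here.

\subsection{Dropping $\lambda$}
When no variance is very small, the proof gives more.

\begin{corollary}
If $\Gamma_{ab}(1-\Gamma_{ab})\ge n^{-1/40}$ for all $a,b$, then Theorem \ref{theorem:main} holds with Condition 2 weakened to $\Delta\ge C(\sigma\sqrt{n/s}+\sigma\sqrt{k\log n})$, whatever the rank of $P$.
\end{corollary}

\begin{proof}
As before, we may assume $\Delta<C\sqrt{\log n}$. Neither \eqref{eqn:ten} nor the first inequality in \eqref{eqn:facts} uses $\lambda$, the rank of $P$, or the bound $k<\log^2n$. Since $\sigma_i^{10}\ge n^{-1/8}$, inequality \eqref{eqn:ten} rules out heavy coordinates. Hence \eqref{eqn:row} holds.
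\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma:deloc}}\label{appendix:deloc}

For a symmetric matrix $M$, let $\Phi(M)$ be the sum of its $k$ largest eigenvalues. By Ky Fan's principle, $\Phi(M)$ is the maximum of $\sum_{l\le k}y_l^TMy_l$ over orthonormal $y_1,\dots,y_k$. So $\Phi$ is convex and $\sqrt k$-Lipschitz in the Frobenius norm, and $\Phi(M)\le\Phi(M+N)\le\Phi(M)+\tr N$ for $N\succeq0$.

Let
\[
H:=\begin{pmatrix}0&\hat A\\ \hat A^T&0\end{pmatrix}
\]
be the adjacency matrix of the bipartite graph between $Z$ and $Y_1$. Denote its eigenvalues by $\mu_1\ge\mu_2\ge\dots$ and its orthonormal eigenvectors by $h_1,h_2,\dots$. For $l\le k$ we have $\mu_l=\lambda_l(\hat A)$, and we take $h_l=(v_l,w_l)/\sqrt2$, where $v_l,w_l$ are the singular vectors of $\hat A$. Put
\[
\kappa:=n/s\ge k,\qquad t:=n^{1/5},\qquad L:=n^{3/5},\qquad \delta_i:=\Phi(H+t\be_i\be_i^T)-\Phi(H).
\]
Let $Q$ be the projection onto the $h_l$ with $\mu_l\ge\mu_k-2t$.

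\medskip
\noindent\emph{Changing one diagonal entry.} For $i\in Z$,
\begin{equation}\label{eqn:sandwich}
t\rho_i^2/2\le\delta_i\le2tQ_{ii}.
\end{equation}
For the lower bound, test with $h_1,\dots,h_k$. For the upper bound, use
\[
\be_i\be_i^T\preceq2(I-Q)+2(Q\be_i)(Q\be_i)^T.
\]
Adding $2t(I-Q)$ to $H$ does not change $\Phi$, and the other term has trace $2Q_{ii}$.

\medskip
\noindent\emph{Adding one vertex.} Fix $u\in Y_2$, and let $H^+$ be the adjacency matrix of the bipartite graph between $Z$ and $Y_1\cup\{u\}$. We bound $\Phi(H^+)-\Phi(H)$ from both sides.

Let $x\in\R^{Z\cup Y_1}$ be the indicator of the neighbors of $u$ in $Z$. Let $Q'$ be the projection onto the $h_l$ with $l\ge k$ and $\mu_k-2t\le\mu_l\le L$. Put $q:=\|Q'x\|$ and $\gamma:=q/L\le1$. If $q>0$, set $y:=Q'x/q$, so that $\alpha:=y^THy$ lies in $[\mu_k-2t,L]$. Test $H^+$ with $h_1,\dots,h_{k-1}$ and $(y+\gamma\be_u)/\sqrt{1+\gamma^2}$. The last vector contributes
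\[
\frac{\alpha+2\gamma q}{1+\gamma^2}=\alpha+\frac{2\gamma q-\gamma^2\alpha}{1+\gamma^2}\ge\mu_k-2t+\frac{q^2}{2L}.
\]
Hence $\Phi(H^+)-\Phi(H)\ge q^2/(2L)-2t$. This is also true, trivially, if $q=0$.

In the other direction, let $\mu_l^+$ and $(v_l^+,w_l^+)/\sqrt2$ be the first $k$ eigenvalues and eigenvectors of $H^+$. Testing with these vectors shows that deleting all edges at a vertex $j\in Y_1\cup\{u\}$ lowers $\Phi(H^+)$ by at most $\sum_{l\le k}\mu_l^+w_l^+(j)^2$. These bounds are nonnegative, and their sum over $j$ is $\Phi(H^+)\le\sqrt k\,n$. At least $s/8$ of the vertices $j$ lie in the cluster of $u$. For each of them, the value of $\Phi$ after the deletion has the same distribution as $\Phi(H)$. Therefore
\[
\E\Phi(H^+)-\E\Phi(H)\le8\sqrt k\,n/s\le8\kappa^{3/2}.
\]

Together the two bounds give $\E q^2\le2L(2t+8\kappa^{3/2})\le20\kappa^{3/2}n^{4/5}$. The coordinates of $x$ are independent of each other and of $H$, so $\E(q^2\mid H)\ge\sum_{j\in Z}\sigma_{ju}^2Q'_{jj}$. Since $\sum_l\mu_l^2\le n^2$, the projection $Q-Q'$ has rank at most $k+n^2/L^2=k+n^{4/5}$. We conclude that
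\begin{equation}\label{eqn:average}
\sum_{j\in Z}\sigma_{ju}^2\,\E Q_{jj}\le22\kappa^{3/2}n^{4/5}.
\end{equation}

\medskip
\noindent\emph{Symmetry and concentration.} The number $\sigma_{ju}^2\,\E\delta_j$ is the same for all $j\in Z$ in the cluster of $i$, and there are at least $s/8$ such $j$. By \eqref{eqn:sandwich} and \eqref{eqn:average},
\[
\sigma_{iu}^2\,\E\delta_i\le\frac8s\cdot2t\cdot22\kappa^{3/2}n^{4/5}=352\kappa^{5/2}.
\]
Both terms in the definition of $\delta_i$ are convex $\sqrt{2k}$-Lipschitz functions of the entries of $\hat A$. By Lemma \ref{lemma:talagrand}, with probability at least $1-2n^{-3}$ we have $\delta_i\le\E\delta_i+2C_1\sqrt{2k\log n}$ for all $i\in Z$. On this event, \eqref{eqn:sandwich} gives, for all $i$ and $u$ and large $n$,
\[
\sigma_{iu}^2\rho_i^2\le2n^{-1/5}\big(352\kappa^{5/2}+2C_1\sqrt{2\kappa\log n}\big)\le\kappa^3n^{-1/6}.\qed
\]

\section{Proof of Lemma \ref{lemma:norm}}\label{appendix:norm}

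Following \cite{BvH}, we compare $E$ with a small dense matrix. Let $W:=\big(\begin{smallmatrix}0&E\\E^T&0\end{smallmatrix}\big)$, so that $\|W\|=\|E\|$. Put $d:=\sigma^2n$, $p:=\lceil\log n\rceil$ and $r:=\lceil d\rceil+p\le4d$. Let $R$ be a symmetric $r\times r$ matrix with zero diagonal, whose entries above the diagonal are independent and equal $2$ or $-1$ with probabilities $\frac13$ and $\frac23$. These entries have mean $0$, and all their higher moments are at least $1$.

Expand $\E\tr W^{2p}$ and $\E\tr R^{2p}$ as sums over closed walks without loops. Group together walks that differ only by a relabeling of the vertices. A group in which some edge is used exactly once contributes $0$ to both sums. In any other group the walks have $m\le p+1$ vertices and at least $m-1$ distinct edges. Such a group contributes at most $n^m\sigma^{2(m-1)}=nd^{m-1}$ to the first sum, and at least $r(r-1)\cdots(r-m+1)\ge rd^{m-1}$ to the second. Hence
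\[
\E\|E\|^{2p}\le\E\tr W^{2p}\le\frac nr\,\E\tr R^{2p}\le n\,\E\|R\|^{2p}.
\]

For a unit vector $x$, Hoeffding's inequality gives $\P(|x^TRx|\ge\tau)\le2e^{-\tau^2/9}$, so $\E|x^TRx|^{2r}\le2(9r)^r$. The unit sphere has a $\frac14$-net with at most $9^r$ points, and $\|R\|$ is at most twice the maximum of $|x^TRx|$ over the net. Thus $\E\|R\|^{2r}\le(648r)^r$. As $p\le r$, it follows that $\E\|R\|^{2p}\le(648r)^p$. By Markov's inequality,
\[
\P\big(\|E\|>e^2\sqrt{648r}\big)\le ne^{-4p}\le n^{-3}.
\]
Since $r\le4\sigma^2n$, this proves the lemma. \qed

\end{document}
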